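\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\df}{\partial}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title{Rulings from Augmentations by Adding Two Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of the theorem of Fuchs--Ishkhanov and Sabloff
  that a $\rho$-graded augmentation of the contact homology DGA of a
  Legendrian knot yields a $\rho$-graded normal ruling of each of its
  fronts. One basis is carried across a plat from left to right, and the
  ruling is read from the leading terms of its vectors. When two leading
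  terms collide, one vector is added to the other; the normality
  condition is the visible result of that addition. No auxiliary
  generators, handleslides, or normal form theorems are used. The
  converse and the rotation number obstruction follow from the same
  construction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Legendrian knots in the standard contact $\rr^3$ are not determined by
their knot type, Thurston--Bennequin number $tb$, and rotation number
$r$. Two finer invariants detect this. One is the contact homology
differential graded algebra (DGA) of Chekanov \cite{chv} and Eliashberg,
which has its origin in holomorphic curves and is usually studied through
its augmentations. The other is the count of normal rulings of a front,
due to Chekanov and Pushkar \cite{chv-pushkar}, which has its origin in
generating families. Fuchs, who found rulings independently, related the
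two. Throughout, $K$ is a Legendrian knot and $\rho$ is a divisor of
$2r(K)$; the choice $\rho=2r(K)$ is the graded case and $\rho=1$ is the
ungraded case.

\begin{thm}[Fuchs \cite{fuchs}]
  \label{thm:fuchs}
  A knot $K$ whose front admits a $\rho$-graded normal ruling has a DGA
  that admits a $\rho$-graded augmentation.
\end{thm}

The purpose of this paper is to give a simple proof of the opposite
implication.

\begin{thm}[Fuchs--Ishkhanov \cite{fuchs-ishk}, Sabloff \cite{sabloff}]
  \label{thm:main}
  Suppose that the DGA of $K$ admits a $\rho$-graded augmentation. Then
  every front diagram of $K$ admits a $\rho$-graded normal ruling.
\end{thm}

The construction also recovers Theorem~\ref{thm:fuchs} and the following
obstruction.

\begin{thm}[Sabloff \cite{sabloff}]
  \label{thm:rot}
  When $r(K)\neq 0$, the DGA of $K$ admits no $2$-graded augmentation.
\end{thm}

Sabloff's proof of Theorem~\ref{thm:main} inserts a ``dip'' after each
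crossing and follows the augmentation through the resulting
Reidemeister moves, treating each of six local configurations of the
ruling. Fuchs and Rutherford \cite[\S4.2]{fuchs-ruth} found a more
conceptual route, on which later treatments such as Su's \cite{su} are
built. It attaches a triangular complex to each vertical line, shows that
these complexes are acyclic, pairs their generators by the existence and
uniqueness of Barannikov's normal form \cite{barannikov}, and then
analyzes how that normal form can change at a crossing. The theorem was
extended to arbitrary fields by Leverson \cite{leverson} and, using Morse
complex sequences, by Henry and Rutherford \cite{henry-ruth}.

The proof below keeps the triangular maps and dispenses with the other
three steps. A basis that is obvious at the left cusps is pushed through
one crossing at a time. It can fail to define a pairing in only one way,
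and the failure is repaired by an addition. The point is to examine the
pairing \emph{after} the repair, where it is always nested or disjoint.
A switch leaves the pairing unchanged and can only arise from a repair,
so it is automatically normal. There is thus no need to list the incoming
configurations, to exclude abnormal switches, or to know that the pairing
is canonical. The only results quoted are the invariance of the DGA and
its standard description on a plat; even the invariance of rulings is not
assumed.

The ingredients have earlier sources. The half-disks of
Section~\ref{ssec:dga} are those of Sivek \cite{sivek}. The matrix
attached to a crossing is K\'alm\'an's path matrix \cite{kalman}, and
Lemma~\ref{lem:transport} is a form of the known passage from
augmentations to sequences of complexes \cite{fuchs-ruth, henry-ruth,
su}. Paired bases are Barannikov's canonical bases, and the rule for
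choosing which vector to alter is the one behind his bifurcation analysis
and the updating of persistence pairs by Cohen-Steiner, Edelsbrunner, and
Morozov \cite{vineyards}. What is offered here is the short argument that
results from using this rule to construct the ruling, not a new
correspondence.

Section~\ref{sec:background} fixes definitions and reduces the problem to
plats. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which
ends with the converse, and Theorem~\ref{thm:rot} is proved in
Section~\ref{sec:rot}.

\section{Background Notions}
\label{sec:background}

\subsection{Fronts and Plats}
\label{ssec:fronts}

The \textbf{front} of a Legendrian knot in $(\rr^3, dz-y\,dx)$ is its
image in the $xz$ plane. Its crossings and cusps are assumed to have
distinct $x$ coordinates, except that several cusps may lie at the
extreme left or the extreme right. The front is a \textbf{plat} if all of
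its cusps lie at these extremes. A \textbf{slice} is a vertical line that
meets the front but misses its crossings and cusps. The points of the
front on a slice are numbered $1,2,\ldots$ from the bottom and are called
\textbf{levels}. In a plat with $n$ left cusps, each slice has $2n$
levels, and the cusps at either end join the levels $2m-1$ and $2m$ for
$m=1,\ldots,n$.

Fix a \textbf{Maslov potential} $\mu$. This assigns an element of
$\zz/2r(K)$ to each arc running from cusp to cusp, with the upper arc at
every cusp having value one more than the lower arc. A crossing $q$ of
the levels $k$ and $k+1$ has \textbf{degree} $|q|=\mu(k+1)-\mu(k)$,
computed on a slice just to its left.

\subsection{The DGA of a Plat and Its Augmentations}
\label{ssec:dga}

Let $j>i$ be levels on a slice of a plat. A \textbf{half-disk} ending at
$(j,i)$ consists of an upper and a lower path in the front. They run
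rightward from a common left cusp to the levels $j$ and $i$,
respectively, and meet only at that cusp. A path that reaches a crossing
either goes straight through or makes a \textbf{corner}, and a corner is
allowed only if the region between the paths fills a single quadrant
there. At a crossing of the levels $k$ and $k+1$, the allowed steps from
left to right are therefore
\begin{equation}
  \label{eqn:steps}
  \begin{array}{lll}
    & \text{straight} & \text{corner} \\
    \text{upper path:}\quad & k\to k+1,\ \ k+1\to k \quad & k\to k \\
    \text{lower path:} & k\to k+1,\ \ k+1\to k & k+1\to k+1.
  \end{array}
\end{equation}

Let $\alg$ be the free unital algebra over $\zz/2$ on the crossings and
the right cusps, the latter having degree $1$. On a given slice, let
$W_{j,i}\in\alg$ be the sum, over half-disks ending at $(j,i)$, of the
product of their corners in counterclockwise order. For a crossing $q$ of
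the levels $k,k+1$ and for the right cusp $b_m$ joining the levels
$2m-1,2m$, set
\begin{equation}
  \label{eqn:diff}
  \df q = W_{k+1,k}, \qquad \df b_m = 1+W_{2m,2m-1},
\end{equation}
using the slice just to the left of the generator. Extend $\df$ by the
Leibniz rule.

\begin{thm}[Chekanov \cite{chv}, Ng \cite{ng}]
  \label{thm:dga}
  The contact homology DGAs of Legendrian isotopic knots become
  isomorphic, as graded DGAs, after finitely many stabilizations. For a
  plat front of $K$, the pair $(\alg,\df)$ is the contact homology DGA of
  a knot Legendrian isotopic to $K$.
\end{thm}

Here a stabilization adjoins free generators $\alpha,\beta$ with
$\df\beta=\alpha$ and $\df\alpha=0$. See also \cite[\S1.2]{sivek} for the
formulas (\ref{eqn:diff}).

A \textbf{$\rho$-graded augmentation} is a unital algebra map
$\eps:\alg\to\zz/2$ with $\eps\df=0$ that vanishes in all degrees not
divisible by $\rho$. Such a map extends over a stabilization by zero, and
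it restricts from a stabilization. Hence, if the DGA of $K$ has one, so
does the DGA of every plat Legendrian isotopic to $K$.

\subsection{Rulings}
\label{ssec:rulings}

A \textbf{ruling} decomposes a front into pairs of paths. The two paths
of a pair run rightward from a common left cusp to a common right cusp
without otherwise meeting, and different pairs meet only at crossings.
Equivalently, a ruling is a pairing of the levels on each slice that
changes only at cusps and crossings, according to these rules:
\begin{enumerate}
\item The two levels at a cusp are paired with each other, and the other
  pairs continue past the cusp.
\item At a crossing of the levels $k$ and $k+1$, these levels are not
  paired with each other. The pairing on the right either is obtained
  from that on the left by interchanging $k$ and $k+1$ (a \textbf{pass}),
  or is equal to it (a \textbf{switch}).
\end{enumerate}
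Two pairs of levels are \textbf{interlaced} if the intervals they span
are neither disjoint nor nested. A ruling is \textbf{normal} if at each
switch the pairs containing $k$ and $k+1$ are not interlaced. It is
\textbf{$\rho$-graded} if $\rho$ divides the degree of each switch.

The next lemma is an easy case of the invariance theorem of
\cite{chv-pushkar}. A proof is included for completeness.

\begin{lem}
  \label{lem:plat}
  Every front is Legendrian isotopic to a plat whose $\rho$-graded normal
  rulings correspond bijectively to its own.
\end{lem}

\begin{proof}
  Take a right cusp that is not at the extreme right. Push it up through
  the strands above it by Reidemeister II moves, each within a vertical
  strip containing no other crossing or cusp. Then stretch it over the
  top of the diagram to the extreme right. Doing this for each such cusp,
  and symmetrically for left cusps, produces a plat. Stretching creates
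  no crossings and does not affect rulings.

  One of the moves replaces a right cusp at the levels $k,k+1$ by, from
  left to right, a crossing $q$ of $k+1,k+2$, a crossing $q'$ of $k,k+1$,
  and a right cusp at $k+1,k+2$. In a normal ruling of the new front,
  trace the two paths from this cusp leftward. If $q'$ were a switch,
  they would meet at $q$. So $q'$ is a pass, and between $q$ and $q'$ the
  paths occupy the levels $k$ and $k+2$. This pair is interlaced with the
  pair containing $k+1$, so $q$ is a pass too. The ruling therefore
  descends to the old front with the same switches. Conversely, a ruling
  of the old front extends by passing at $q$ and $q'$.
\end{proof}

\section{From an Augmentation to a Ruling}
\label{sec:main}

By Theorem~\ref{thm:dga} and Lemma~\ref{lem:plat}, it is enough to treat
a plat, say with $n$ left cusps, together with a $\rho$-graded
augmentation $\eps$ of its DGA. The augmentation defines a linear map on
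each slice (Section~\ref{ssec:half}). A basis adapted to this map pairs
the levels (Section~\ref{ssec:bases}), and such a basis can be carried
over any crossing (Section~\ref{ssec:extend}).

\subsection{Counting Half-Disks}
\label{ssec:half}

To each slice attach the vector space $V$ over $\zz/2$ with basis
$e_1,\ldots,e_{2n}$, graded by $|e_i|=\mu(i) \bmod \rho$. Define
$d:V\to V$ by
\[
  d e_j=\sum_{i<j} a_{j,i}\,e_i, \qquad a_{j,i}=\eps(W_{j,i}).
\]
By (\ref{eqn:diff}), the equation $\eps\df=0$ says precisely that
\begin{align}
  a_{k+1,k}&=0 &&\text{just left of each crossing of $k$ and $k+1$,}
  \label{eqn:cross}\\
  a_{2m,2m-1}&=1 &&\text{just left of the right cusps, for all $m$.}
  \label{eqn:cusp}
\end{align}

Let $q$ be a crossing of the levels $k$ and $k+1$, and put $c=\eps(q)$.
Write $(V,d)$ and $(V',d')$ for the data just to its left and right.
Define $T:V\to V'$ by
\[
  Te_k=e_{k+1},\qquad Te_{k+1}=e_k+c\,e_{k+1},\qquad
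  Te_i=e_i \ \text{ otherwise.}
\]
This map preserves degrees, because the two strands exchange levels at
$q$ and $c=0$ unless $\rho$ divides $|q|$.

\begin{lem}
  \label{lem:transport}
  $d'=TdT^{-1}$.
\end{lem}

\begin{proof}
  Give a corner at $q$ the weight $c$. By (\ref{eqn:steps}), $T$ lists
  the steps of a lower path from left to right. Since $T^{-1}e_{k+1}=e_k$
  and $T^{-1}e_k=e_{k+1}+c\,e_k$, the map $T^{-1}$ lists the steps of an
  upper path from right to left. So $TdT^{-1}$ counts half-disks ending
  on the left of $q$, with each of their paths extended by one step.
  Those that end at $(k+1,k)$ before the extension contribute zero in
  total, by (\ref{eqn:cross}). In all the others at most one path reaches
  $q$, so the extension is a half-disk. Each half-disk ending on the
  right of $q$ arises exactly once in this way.
\end{proof}

\subsection{Paired Bases}
\label{ssec:bases}

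The \textbf{height} of a nonzero vector in $V$ is the largest $i$ for
which $e_i$ occurs in it. The map $d$ strictly lowers height.

\begin{defn}
  \label{defn:paired}
  A \textbf{paired basis} on a slice consists of homogeneous vectors
  $u_1,\ell_1,\ldots,u_n,\ell_n$ such that
  \begin{enumerate}
  \item $du_m=\ell_m$, $d\ell_m=0$, and $|u_m|=|\ell_m|+1$ for each $m$;
  \item their heights are $1,\ldots,2n$ in some order.
  \end{enumerate}
  Call $u_m$ an \textbf{upper} vector, $\ell_m$ a \textbf{lower} vector,
  and each the \textbf{partner} of the other. The basis pairs the height
  of $u_m$ with the smaller height of $\ell_m$.
\end{defn}

\begin{lem}
  \label{lem:adjacent}
  A paired basis pairs $k$ with $k+1$ if and only if $a_{k+1,k}=1$.
\end{lem}

\begin{proof}
  Let $w$ be the basis vector of height $k+1$. Then $dw$ is
  $a_{k+1,k}\,e_k$ plus terms of height less than $k$. So $a_{k+1,k}=1$
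  exactly when $dw$ has height $k$, that is, when $w$ is an upper vector
  whose partner has height $k$.
\end{proof}

\subsection{Extension over a Crossing}
\label{ssec:extend}

\begin{lem}
  \label{lem:extend}
  Given a paired basis just left of a crossing $q$, there is a paired
  basis just right of $q$ such that the two pairings form either a pass
  or a normal switch. In the second case, $\rho$ divides $|q|$.
\end{lem}

\begin{proof}
  Let $q$ cross the levels $k$ and $k+1$, and let $v$ and $w$ be the
  basis vectors of heights $k$ and $k+1$. They are not partners, by
  (\ref{eqn:cross}) and Lemma~\ref{lem:adjacent}. Apply $T$ to the whole
  basis. Homogeneity and condition (1) of Definition~\ref{defn:paired}
  persist, by Lemma~\ref{lem:transport}. Only $v$ and $w$ can change
  height, and for some $t\in\zz/2$,
  \begin{equation}
    \label{eqn:collide}
    Tv=e_{k+1}+\cdots, \qquad Tw=t\,e_{k+1}+e_k+\cdots,
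  \end{equation}
  where the dots are terms of height less than $k$. If $t=0$, then $v$
  and $w$ have exchanged heights. This gives a paired basis and a pass.

  Suppose that $t=1$. As $Tw$ is homogeneous, $e_k$ and $e_{k+1}$ have
  the same degree, so $\rho$ divides $|q|$. The vectors $Tv$ and $Tw$
  have the same degree and the same height $k+1$, while their sum has
  height $k$. \emph{Replace one of them by the sum}, as follows.
  \begin{itemize}
  \item If one is upper and the other is lower, replace the upper one.
    Condition (1) still holds, since $d$ kills the lower one. Now $k$ is
    paired downward and $k+1$ is paired upward, so the two pairs are
    disjoint.
  \item If both are upper or both are lower, replace the one whose
    partner is higher, and replace that partner by the sum of the two
    partners. Condition (1) holds by linearity, and the partner keeps its
    height. Now $k$ and $k+1$ are paired in the same direction, with $k$
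    paired to the higher level, so the two pairs are nested.
  \end{itemize}
  The result is a paired basis in which the pairs containing $k$ and
  $k+1$ are not interlaced. If $Tw$ was replaced, then $v$ and $w$ have
  in effect exchanged heights, which is a pass. If $Tv$ was replaced,
  then every height is what it was on the left, which is a switch, and it
  has just been shown to be normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Just right of the left cusps, $de_{2m}=e_{2m-1}$ and $de_{2m-1}=0$. So
  $u_m=e_{2m}$ and $\ell_m=e_{2m-1}$ form a paired basis, and it pairs
  the two levels at each left cusp. Carry it over the crossings by
  Lemma~\ref{lem:extend}. By Lemma~\ref{lem:adjacent} together with
  (\ref{eqn:cross}) and (\ref{eqn:cusp}), the two levels at a crossing
  are never paired and the two levels at each right cusp are paired. The
  pairings thus form a $\rho$-graded normal ruling.
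\end{proof}

\begin{ex}
  The standard trefoil is the plat with $n=2$ and three crossings
  $q_1,q_2,q_3$ of the levels $2$ and $3$. Take the augmentation that
  sends all three to $1$. The vectors $\ell_1=e_1$ and $u_2=e_4$ never
  change, and $(u_1,\ell_2)$ starts as $(e_2,e_3)$. It evolves as
  follows.
  \begin{center}
    \begin{tabular}{c|c|c|c}
      & after $T$ & after repair & ruling \\ \hline
      $q_1$ & $(e_3,\ e_2+e_3)$ & $(e_2,\ e_2+e_3)$ & switch \\
      $q_2$ & $(e_3,\ e_2)$ & none needed & pass \\
      $q_3$ & $(e_2+e_3,\ e_3)$ & $(e_2,\ e_3)$ & pass
    \end{tabular}
  \end{center}
\end{ex}

\begin{rem}
  The same construction proves Theorem~\ref{thm:fuchs}; compare
  \cite{ng-sabloff}. By Lemma~\ref{lem:plat}, start with a $\rho$-graded
  normal ruling of a plat. Set $\eps=0$ on the cusps, and choose $\eps$
  on the crossings from left to right. The data on a slice depend only on
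  the choices made to its left. Suppose that the paired basis just left
  of $q$ induces the pairing of the ruling. Then (\ref{eqn:cross}) holds
  at $q$ by Lemma~\ref{lem:adjacent}. In (\ref{eqn:collide}),
  $t=\eps(q)+s$, where $s$ is the coefficient of $e_k$ in $w$.

  If the ruling passes at $q$, put $\eps(q)=s$, so that the basis passes
  too. This respects the grading, as $w$ is homogeneous. If the ruling
  switches, put $\eps(q)=s+1$. The new pairs are then not interlaced,
  whereas a pass would have interlaced them, so the basis switches too.
  At the right cusps, Lemma~\ref{lem:adjacent} gives (\ref{eqn:cusp}).
  Hence $\eps$ is a $\rho$-graded augmentation.
\end{rem}

\section{Rotation Number and Paired Bases}
\label{sec:rot}

Theorem~\ref{thm:rot} follows from Sabloff's count of cusps
\cite{sabloff}, which can be read directly from the basis. Take a plat
with a $2$-graded augmentation and orient it. The parity of $\mu$ records
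whether a strand points left or right, since both change exactly at the
cusps. The construction above never changes the degree of any $u_m$. So
the number $p$ of left cusps whose upper strand points right equals the
number of right cusps with that property. These left cusps are traversed
upward and these right cusps downward, while the other $n-p$ cusps at
each end are traversed in the opposite sense. There are thus $n$ downward
and $n$ upward cusps. The difference of these two numbers is $2r(K)$, so
$r(K)=0$. \qed

\begin{thebibliography}{99}

\bibitem{barannikov}
S.~Barannikov, \emph{The framed Morse complex and its invariants}, Adv.
Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{chv}
Yu.~Chekanov, \emph{Differential algebra of Legendrian links}, Invent.
Math. \textbf{150} (2002), 441--483.

\bibitem{chv-pushkar}
Yu.~Chekanov and P.~Pushkar, \emph{Combinatorics of fronts of Legendrian
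links and the Arnol'd 4-conjectures}, Russian Math. Surveys \textbf{60}
(2005), 95--149.

\bibitem{vineyards}
D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov, \emph{Vines and
vineyards by updating persistence in linear time}, Proc. 22nd Annual
Symposium on Computational Geometry, ACM, 2006, pp.~119--126.

\bibitem{fuchs}
D.~Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots:
existence of augmentations}, J. Geom. Phys. \textbf{47} (2003), 43--65.

\bibitem{fuchs-ishk}
D.~Fuchs and T.~Ishkhanov, \emph{Invariants of Legendrian knots and
decompositions of front diagrams}, Mosc. Math. J. \textbf{4} (2004),
707--717.

\bibitem{fuchs-ruth}
D.~Fuchs and D.~Rutherford, \emph{Generating families and Legendrian
contact homology in the standard contact space}, J. Topol. \textbf{4}
(2011), 190--226.

\bibitem{henry-ruth}
M.~B. Henry and D.~Rutherford, \emph{Ruling polynomials and augmentations
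over finite fields}, J. Topol. \textbf{8} (2015), 1--37.

\bibitem{kalman}
T.~K\'alm\'an, \emph{Braid-positive Legendrian links}, Int. Math. Res.
Not. (2006); arXiv:math/0608457.

\bibitem{leverson}
C.~Leverson, \emph{Augmentations and rulings of Legendrian knots}, J.
Symplectic Geom. \textbf{14} (2016), 1089--1143.

\bibitem{ng}
L.~Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42}
(2003), 55--82.

\bibitem{ng-sabloff}
L.~Ng and J.~Sabloff, \emph{The correspondence between augmentations and
rulings for Legendrian knots}, Pacific J. Math. \textbf{224} (2006),
141--150.

\bibitem{sabloff}
J.~Sabloff, \emph{Augmentations and rulings of Legendrian knots}, Int.
Math. Res. Not. (2005), no.~19, 1157--1180; arXiv:math/0409032.

\bibitem{sivek}
S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol.
\textbf{4} (2011), 73--104.

\bibitem{su}
T.~Su, \emph{Ruling polynomials and augmentations for Legendrian
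tangles}, arXiv:1707.04948.

\end{thebibliography}

\end{document}
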